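# A short proof of propagation and blocking in the two-patch reaction–diffusion model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hamel, Lutscher and Zhang proved that a population living in a KPP patch can be blocked in an adjacent bistable patch, can invade it with speed zero, or can converge there to a travelling front. We give a short proof of these results at full strength. Convergence to the front is proved on a half-line with no boundary condition, from one subsolution, one supersolution and the strong maximum principle. No Liouville theorem for fronts, variational argument, stability analysis or classification of steady states is needed. Their KPP–KPP and bistable–bistable theorems follow from the same lemmas.

## 1. Results

For $d_1,d_2,\sigma>0$, consider continuous solutions of
$$
u_t=d_1u_{xx}+f_1(u)\ \ (x<0),\qquad u_t=d_2u_{xx}+f_2(u)\ \ (x>0),\qquad u_x(t,0^-)=\sigma u_x(t,0^+).\tag{1}
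$$
Patch 1 is $\{x<0\}$ and patch 2 is $\{x>0\}$. Each reaction $f\in C^1(\mathbb R)$ comes with numbers $0\le\theta<K$ such that
$$f(0)=f(\theta)=f(K)=0,\qquad f>0\text{ on }(\theta,K),\qquad f<0\text{ on }(K,\infty),\qquad f'(K)<0 .$$
It is of one of two types:

- *KPP*: $\theta=0$ and $f(s)\le f'(0)s$ for $s\ge0$.
- *Bistable*: $\theta>0$, $f'(0)<0$, $f<0$ on $(0,\theta)$, and $f>0$ on $(-\infty,0)$.

Put $m=\int_0^Kf$. A bistable reaction has a front $(\phi,c)$, that is,
$$d\phi''+c\phi'+f(\phi)=0,\qquad \phi'<0,\qquad \phi(-\infty)=K,\quad\phi(0)=\theta,\quad\phi(+\infty)=0 .$$
The speed $c$ has the sign of $m$, the limits are approached exponentially, and $\phi'(\pm\infty)=0$ [4]. A subscript $i$ refers to patch $i$.

A *datum* is a bounded continuous function $u_0\ge0$ with $u_0\not\equiv0$, and $u$ denotes the corresponding solution. A *blocking state* is a steady state $U\ge0$ of (1) with $U(-\infty)=K_1$ and $U(+\infty)=0$. A *connection* is a steady state $V>0$ with $V(-\infty)=K_1$ and $V(+\infty)=K_2$.

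The main result of [6] is the following. Parts (a)–(d) are Theorems 2.7, 2.11, 2.12 and 2.13 there.

**Theorem 1.** *Let $f_1$ be KPP, $f_2$ bistable, and $u_0$ a compactly supported datum.*

**(a)** *For every $\bar x$, $\inf_{x\le\bar x}\liminf_{t\to\infty}u(t,x)>0$. With $c_1^*=2\sqrt{d_1f_1'(0)}$,*
$$\lim_{t\to\infty}\sup_{x\le-\nu t}u=0\quad(\nu>c_1^*),\qquad \lim_{A\to\infty}\ \sup_{(t,x):\,-\nu t\le x\le -A}|u-K_1|=0\quad(0<\nu<c_1^*).$$

**(b)** *We have $u(t,x)\to0$ as $x\to+\infty$, uniformly in $t\ge0$, in each of these cases:*

1. *$m_2<0$;*
2. *$m_2=0$ and $K_1<K_2$;*
3. *$K_1<\theta_2$ and $u_0<\theta_2$;*
4. *there is a blocking state $U$, $\operatorname{supp}u_0\subset[-\Lambda,\Lambda]$, and $\|u_0\|_{L^1}\le\varepsilon$, where $\varepsilon>0$ depends only on $f_i,d_i,U,\Lambda$.*

**(c)** *Let $m_2>0$. For every $\eta>0$ there is $L>0$, independent of $u_0$, with the following property. If $u_0\ge\theta_2+\eta$ on an interval of length $L$ in patch 2, then for some $\xi\in\mathbb R$,*
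$$\lim_{A\to\infty}\ \sup_{t\ge A,\ x\ge A}|u(t,x)-\phi_2(x-c_2t-\xi)|=0.\tag{2}$$

**(d)** *Suppose that $m_2\ge0$ and that there is no blocking state. Then $K_1>\theta_2$, there is a unique connection $V$, and $u(t,\cdot)\to V$ locally uniformly. If $m_2>0$, then (2) holds for some $\xi$. If $m_2=0$, then*
$$\lim_{t\to\infty}\sup_{x\ge\nu t}u(t,x)=0\quad\text{for every }\nu>0.\tag{3}$$

The other four main theorems of [6] are stated and proved in Section 6.

### The previous proof

The only proof of Theorem 1 that I know is the original one. Later papers treat related problems: transition fronts for (1) [8], analogous results with advection and a smooth transition zone [10], and periodic KPP–bistable patches [5].

In [6], the proof of (c) uses a variationally constructed subsolution, a sliding argument, three lemmas each building a pair of barriers, and the Berestycki–Hamel Liouville theorem [2] for entire solutions trapped between two fronts. Part (d) uses a phase-plane classification of steady states, a stability inequality, the instability of periodic solutions, and the continuity of front speeds. Part (a) uses three modified reactions, KPP fronts and the Aronson–Weinberger spreading theorem.

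### What is new

The proof below uses none of those results. It rests on three points.

1. **One explicit subsolution**, built from the front and the Dirichlet steady state, leads directly from the hypothesis of (c) to a lower bound by a front. It is negative on its left boundary, so the interface plays no role.
2. **The least shift of the front that bounds $u$ asymptotically from above is the limit of $u$.** This one argument replaces both the Liouville theorem and the stability lemma that fixes the shift.
3. **A solution that increases from a bump in patch 1 either exceeds $\theta_2$ eventually at every point of patch 2, or is blocked.** This is a single comparison, and it replaces the classification and stability analysis in (d).

As by-products, (c) holds on a half-line whatever happens at the boundary (Theorem 3), and the hypothesis $f'(\theta)>0$ of [6] is not needed.

Several ideas are borrowed. Lemma 2 and the supersolution (9) are due to Fife and McLeod [4], and our subsolution adapts their sum of two diverging fronts. Improving a shift by the strong maximum principle underlies the squeezing method of Chen [3] and the sliding argument of [2]. Zlatoš [11] uses an extremal asymptotic shift for ignition fronts. The moving subsolutions in (a) go back to [1]. From [6] we keep the even reflection in (b4) and the standard bracketing of $u$ by solutions monotone in time.

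## 2. Background

Replacing $x$ by $x/\sqrt{d_i}$ in patch $i$ makes both diffusivities equal to $1$ and changes $\sigma$ to $\sigma\sqrt{d_1/d_2}$. So **we assume $d_1=d_2=1$**. We write $Nw=w_t-w_{xx}-f(w)$.

For $x\ge0$, the functions $u(t,x)-u(t,-x)$ and $\sigma u(t,x)+u(t,-x)$ solve a semilinear system of two heat equations, with a Dirichlet and a Neumann condition respectively. Classical theory [9] therefore gives local existence and parabolic estimates up to the interface.

We use the classical maximum principles inside a patch, and the following comparison principle for (1) [7, Proposition A.3]. A supersolution is a continuous function, bounded on finite time intervals and $C^{1,2}$ on each closed patch for $t>0$, with $Nw\ge0$ in both patches and $w_x(t,0^-)\ge\sigma w_x(t,0^+)$. Subsolutions satisfy the reverse inequalities. A subsolution that starts below a supersolution stays below it, strictly for $t>0$ unless their initial values coincide.

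In particular, solutions are global, and for $t>0$,
$$0<u\le M:=\max(K_1,K_2,\|u_0\|_\infty).$$
A solution that stays above its datum is nondecreasing in $t$, and one that stays below its datum is nonincreasing. In both cases it converges locally uniformly to a steady state.

Choose $k>0$ with $f_2(s)\le ks$ for $s\ge0$. If $u_0=0$ on $[\Lambda,\infty)$, where $\Lambda\ge0$, then comparison with a solution of $w_t=w_{xx}+kw$ gives
$$u(t,x)\le Me^{-\sqrt k\,(x-\Lambda-2\sqrt k\,t)}\qquad(x\ge\Lambda).\tag{4}$$
The mirror estimate holds in patch 1.

We also need two elementary facts about a steady state $w$. First, if $w$ has a finite limit $l$ at the infinite end of patch $i$, then in that patch
$$w'^2=2\int_w^lf_i .\tag{5}$$
Second, both one-sided derivatives of $w$ vanish at an extremum. At $x=0$ this follows from $\sigma>0$.

## 3. Convergence to the front

In this section $f$ is bistable and $c\ge0$. A *half-line solution* is a continuous function $u:[0,\infty)^2\to[0,M]$, for some $M$, such that $Nu=0$ for $t,x>0$ and $u(t,+\infty)=0$ for every $t$. Nothing is assumed at $x=0$. By (4), a solution of (1) with compactly supported datum restricts to a half-line solution.

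Choose $\kappa>0$ with $f(s)\le-\kappa(s-K)$ on $[K,K+2M]$. Then
$$u(t,x)\le K+Me^{-\kappa t}+Me^{-\sqrt\kappa\,x},\tag{6}$$
because the right side is a supersolution that exceeds $M$ when $t=0$ or $x=0$.

If $c>0$, define $\psi$ on $[0,\infty)$ by $\psi(0)=0$ and $\psi'=(2\int_\psi^Kf)^{1/2}$. Since $m>0$ and $f'(K)<0$, this square root lies between two positive multiples of $K-\psi$. Thus $\psi'>0$, $\psi<K$, $\psi''+f(\psi)=0$, and for some $C_0,\beta>0$,
$$K-\psi(y)\le C_0e^{-\beta y}\quad(y\ge0),\qquad K-\phi(z)\le C_0e^{\beta z}\quad(z\in\mathbb R).\tag{7}$$

**Lemma 2.** *Let $0<r_0<K-\theta$. There are $B,\gamma>0$ such that, for $\chi=\phi$, and also for $\chi=\psi$ if $c>0$,*
$$\frac{f(\chi+\rho)-f(\chi)}{\rho}\le B|\chi'|-2\gamma\qquad(-r_0\le\rho\le\theta/2,\ \rho\ne0).\tag{8}$$

*Proof.* The quotient is $D(\chi,\rho)$, where $D(s,\rho)=\int_0^1f'(s+\tau\rho)\,d\tau$. This function is continuous on $[0,K]\times[-r_0,\theta/2]$, and negative when $s=0$ or $s=K$. So for some $\gamma>0$ we have $D\le-2\gamma$ whenever $s$ is near $0$ or $K$. Where $\chi$ is not near these values, $|\chi'|$ has a positive lower bound, and a large $B$ works. ∎

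Inequality (8) remains true when $\gamma$ is decreased.

Let $0<\varepsilon\le\theta/2$, and let either $r(t)=\varepsilon e^{-\gamma(t-T)}$ or $r\equiv\varepsilon$. For every $\xi$, the function
$$\overline W(t,x)=\phi\Big(x-ct-\xi-B\int_T^tr\Big)+r(t)\tag{9}$$
is a supersolution for $t\ge T$. Indeed, by (8),
$$N\overline W=Br|\phi'|+r'+f(\phi)-f(\phi+r)\ge r'+2\gamma r>0 .$$

**Theorem 3.** *Let $c>0$ and $\eta>0$. There is $L=L(f,\eta)$ with the following property. If a half-line solution satisfies $u(0,\cdot)\ge\theta+\eta$ on some interval $[a,a+L]\subset[0,\infty)$, then for some $\xi\in\mathbb R$,*
$$u(t,x)-\phi(x-ct-\xi)\to0\quad\text{as }\min(t,x)\to\infty .$$

*Proof.* Throughout, $o(1)$ refers to $\min(t,x)\to\infty$.

**Step 1: a lower bound.** We may assume $\eta<K-\theta$. Apply Lemma 2 with $r_0=K-\theta-\eta$, taking $\gamma\le\beta c/2$. Put
$$r(t)=r_0e^{-\gamma t},\qquad \zeta(t)=B\int_0^tr\le S:=Br_0/\gamma .$$
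With $R$ to be chosen, let $y=x-a-\zeta(t)$ and $z=x-a-R-ct+\zeta(t)$. On $\{y\ge0\}$ define
$$W=\psi(y)+\phi(z)-K-r(t).$$
Then
$$NW=-Br\,(\psi'+|\phi'|)+\gamma r+f(\psi)+f(\phi)-f(W).$$

At a given point, let $\chi$ be the smaller of $\psi(y)$ and $\phi(z)$, and write the larger as $K-\delta$. Thus $W=\chi-r-\delta$. With $\ell=\max_{[-2K,K]}|f'|$, inequality (8) gives
$$f(\psi)+f(\phi)-f(W)\le f(\chi)-f(\chi-r)+2\ell\delta\le Br|\chi'|-2\gamma r+2\ell\delta .$$
Hence $NW\le2\ell\delta-\gamma r$. Since $y-z\ge R+ct-2S$, one of $y$ and $-z$ is at least $(R+ct)/2-S$. By (7),
$$\delta\le C_0e^{-\beta(R/2-S)}e^{-\gamma t}.$$
So $NW\le0$ for a large $R$ depending only on $f$ and $\eta$.

Now choose $L>0$ with $\phi(L-R)\le r_0$. On $\{y=0\}$ we have $W<0$. At $t=0$ we have $W\le\theta+\eta$ on $[a,a+L]$, and $W\le0$ for $x\ge a+L$. Therefore $u\ge W$. With $\xi_0=a+R-S$, this yields
$$u(t,x)\ge\phi(x-ct-\xi_0)-o(1).\tag{10}$$

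**Step 2: the least upper shift.** Set
$$E(t,\xi)=\sup_{x\ge ct/2}\big(u(t,x)-\phi(x-ct-\xi)\big)^+ ,$$
and call $\xi$ *admissible* if $E(t,\xi)\to0$ as $t\to\infty$.

Keeping $L$ and $\xi_0$ fixed, decrease $\gamma$ so that $\gamma\le\min(\kappa,c\sqrt\kappa/2)$, and put $C=B/\gamma$. By (6) and (7), there is $C_1$ such that
$$u(t,ct/2)\le\phi(-ct/2-\xi)+C_1e^{-\gamma t}\qquad(t\ge0,\ \xi\ge\xi_0-1).$$
Consequently, for $\xi\ge\xi_0-1$ and $0<\varepsilon\le\theta/2$,
$$E(T,\xi)\le\varepsilon\ \text{ and }\ C_1e^{-\gamma T}\le\varepsilon\quad\Longrightarrow\quad\xi+C\varepsilon\text{ is admissible}.\tag{11}$$
Indeed, (9) with $r=\varepsilon e^{-\gamma(t-T)}$ lies above $u$ on the boundary of $\{t\ge T,\ x\ge ct/2\}$, hence inside, and $B\int_T^\infty r=C\varepsilon$.

Admissible shifts exist. To see this, take $\varepsilon=\theta/2$. By (6), choose $T$ so large that $C_1e^{-\gamma T}\le\varepsilon$ and $u(T,x)\le K+\varepsilon/2$ for $x\ge cT/2$. Since $u(T,+\infty)=0$, we have $E(T,\xi)\le\varepsilon$ for large $\xi$, and (11) applies.

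By (10) at $x=ct$, every admissible shift is at least $\xi_0$. The admissible set is closed, because $E$ is Lipschitz in $\xi$ uniformly in $t$. From now on, **$\xi$ is the least admissible shift**, and $z=x-ct-\xi$.

**Step 3: this shift is the limit.** Let $t_n\to\infty$. Along a subsequence, $u(t_n+t,\,z+c(t_n+t)+\xi)$ converges locally uniformly on $\mathbb R^2$ to a solution $w(t,z)$ of
$$w_t=w_{zz}+cw_z+f(w).$$
Since $\xi$ is admissible, $w\le\phi$. By the strong maximum principle, either $w(0,\cdot)\equiv\phi$, or $w(0,\cdot)<\phi$ everywhere.

Suppose the latter. Choose $Z>1$ with $|\phi'|\le1/(4C)$ on $\{|z|\ge Z-1\}$. Then choose $0<h\le\min(1,C\theta)$ so small that $w(0,z)<\phi(z+h)$ for $|z|\le Z$. For $|z|\ge Z$ we have $\phi(z)\le\phi(z+h)+h/(4C)$. Hence, for large $n$,
$$E(t_n,\xi-h)\le E(t_n,\xi)+\frac h{4C}\le\frac h{2C}.$$
By (11) with $\varepsilon=h/(2C)$ and $T=t_n$ large, the shift $\xi-h/2$ is admissible. This contradicts minimality.

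Thus $u-\phi(z)\to0$ as $t\to\infty$, uniformly on $\{|z|\le Z\}$ for every $Z$. For $z\ge Z$, admissibility gives $0\le u\le\phi(Z)+o(1)$. For $z\le-Z$, (10) and (6) give
$$\phi(\xi-\xi_0-Z)-o(1)\le u\le K+o(1).$$
Letting $Z\to\infty$ completes the proof. ∎

**This proves Theorem 1(c).** The same supersolution handles the balanced case.

**Lemma 4.** *If $c=0$, every half-line solution satisfies (3).*

*Proof.* Let $0<\varepsilon\le\theta/2$ with $B\varepsilon<\nu$. By (6), $u\le K+\varepsilon/2$ on some quadrant $\{t,x\ge T\}$. For large $\xi$, the function (9) with $r\equiv\varepsilon$ lies above $u$ on the boundary of this quadrant, hence inside. It travels at speed $B\varepsilon<\nu$, so $\limsup_{t\to\infty}\sup_{x\ge\nu t}u\le\varepsilon$. Let $\varepsilon\to0$. ∎

## 4. Blocking

Let $f_2$ be bistable, and suppose that $\int_0^sf_2<0$ for all $s\in(0,b]$. This holds for $0<b\le\theta_2$, and for every $b>0$ if $m_2<0$. The solution $\Phi_b$ of
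$$\Phi'=-\Big(-2\int_0^\Phi f_2\Big)^{1/2},\qquad\Phi(0)=b,$$
is positive on $[0,\infty)$, decreases to $0$, and satisfies $\Phi''+f_2(\Phi)=0$. For $X\ge0$, comparison on $[X,\infty)$ gives
$$\sup_tu(t,X)\le b\ \text{ and }\ u_0\le\Phi_b(\cdot-X)\text{ on }[X,\infty)\quad\Longrightarrow\quad u(t,x)\le\Phi_b(x-X)\ \ (t\ge0,\ x\ge X).\tag{12}$$

**Proof of Theorem 1(b).**

*Cases 1 and 3.* Apply (12) with $X$ to the right of the support of $u_0$. In case 1 take $b=M$. In case 3 take $b=\theta_2$, which is a constant supersolution of (1) lying above $u_0$.

*Case 2.* Here $c_2=0$. For some $\kappa>0$, both reactions satisfy $f_i(s)\le-\kappa(s-K_2)$ on $[K_2,K_2+M]$. Hence $u\le K_2+Me^{-\kappa t}$.

Fix $b\in(K_1,K_2)$, and take $B,\gamma$ from Lemma 2 for $f_2$. Let $\varepsilon\in(0,\theta_2/2]$ be so small that $f_1\le-\gamma\varepsilon$ on $[b,K_2+\theta_2]$. Choose $T$ with $u(T,\cdot)\le K_2+\varepsilon/2$. Take (9) with $r=\varepsilon e^{-\gamma(t-T)}$, and with $\xi$ so large that $\phi_2(-\xi)\ge b$ and $u(T,x)\le\overline W(T,x^+)$ on $\mathbb R$, where $x^+=\max(x,0)$.

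The function $\overline W(t,x^+)$ is a supersolution of (1). In patch 1 it is independent of $x$, and $\overline W_t\ge-\gamma\varepsilon\ge f_1(\overline W)$. At the interface, $0\ge\sigma\overline W_x$. Therefore
$$u(t,x)\le\phi_2(x-\xi-B\varepsilon/\gamma)+\varepsilon\qquad(t\ge T,\ x\ge0).$$
Together with (4) on $[0,T]$, this gives $\limsup_{x\to+\infty}\sup_tu\le\varepsilon$. Let $\varepsilon\to0$.

*Case 4.* At a zero of $U$ its derivatives would vanish, and ODE uniqueness would force $U\equiv0$. So $U>0$. By (5), $|U'|\le\mu U$ in patch 2 for some $\mu>0$. Hence $U\ge\delta e^{-\mu|x|}$ on $\mathbb R$ for some $\delta>0$.

Choose $k$ with $f_1(s),f_2(s)\le ks$ for $s\ge0$. The solution of $v_t=v_{xx}+kv$ on $\mathbb R$ with $v(0,x)=u_0(x)+u_0(-x)$ is even. So $v_x(t,0)=0$, and $v$ is a supersolution of (1). The heat kernel gives
$$u(1,x)\le v(1,x)\le e^k\|u_0\|_{L^1}\,e^{-((|x|-\Lambda)^+)^2/4}.$$
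This is at most $U(x)$ when $\|u_0\|_{L^1}$ is small. Then $u\le U$ for $t\ge1$, and (4) covers $t\le1$. ∎

## 5. Persistence and complete propagation

In the next three lemmas, each reaction may be of either type.

**Lemma 5.** *A bounded solution $w>\theta$ of $w''+f(w)=0$ on $[0,\infty)$ tends to $K$.*

*Proof.* Since $(w-K)w''\ge0$, the function $(w-K)^2$ is convex. Being bounded, it is nonincreasing. So $w$ has a limit between $w(0)$ and $K$. This limit is a zero of $f$, hence equals $K$. ∎

**Lemma 6.** *Let $m_1,m_2\ge0$. Every connection has $V(0)\ge\min(K_1,K_2)$, and at most one has $V(0)\ge\max(\theta_1,\theta_2)$.*

*Proof.* For $s>0$ put $g_i(s)=\operatorname{sgn}(s-K_i)\,(2\int_s^{K_i}f_i)^{1/2}$. This function vanishes only at $K_i$, and is strictly increasing for $s\ge\theta_i$.

By (5) and ODE uniqueness, in patch $i$ a connection is either identically $K_i$ or strictly monotone. Thus $V'=g_1(V)$ in patch 1 and $V'=-g_2(V)$ in patch 2. So $V(0)$ determines $V'(0^\pm)$, hence $V$. The interface condition says that $V(0)$ is a zero of $g_1+\sigma g_2$. This sum is negative below $\min(K_1,K_2)$ and strictly increasing for $s\ge\max(\theta_1,\theta_2)$. ∎

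A *seed* is a datum $v_0$ that is positive exactly on a bounded interval $J\subset(-\infty,0)$ and satisfies $v_0''+f_1(v_0)\ge0$ there. By comparison on $J$, its solution $v$ stays above $v_0$. So $v$ increases to a positive steady state $p$. Likewise, the solution with datum $M$ decreases to a steady state $q$. If $u(T,\cdot)\ge v_0$ for some $T$, then
$$0<p\le\liminf_{t\to\infty}u\le\limsup_{t\to\infty}u\le q\le M\quad\text{locally uniformly}.\tag{13}$$

**Lemma 7.** *In this situation, either $f_2$ is bistable and $p(+\infty)=0$, or $p>\theta_2$ on $[0,\infty)$ and $p(+\infty)=q(+\infty)=K_2$.*

*Proof.* Suppose $p(X)\le\theta_2$ for some $X\ge0$. Then $f_2$ is bistable and $v(t,X)\le\theta_2$ for all $t$. Since $v_0=0$ in patch 2, (12) applied to $v$ gives $p\le\Phi_{\theta_2}(\cdot-X)$ on $[X,\infty)$, so $p(+\infty)=0$. If there is no such $X$, apply Lemma 5 to $p$ and $q$. ∎

**Proof of Theorem 1(a).** The first limit follows from the mirror image of (4) with $k=f_1'(0)$.

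For the second, let $0<\nu<\nu'<c_1^*$. Choose $\omega>0$ with $\omega^2+\nu'^2/4<f_1'(0)$, and put $X=\pi/(2\omega)$. For $0\le s\le\nu'$ and $t\ge1$, consider
$$w_s=\varepsilon e^{-sz/2}\cos\omega z\quad\text{on }\{|z|\le X\},\qquad z=-x-X-s(t-1).$$
Then $(\partial_t-\partial_x^2)w_s=(\omega^2+s^2/4)w_s$. For a small $\varepsilon>0$ independent of $s$, each $w_s$ is therefore a subsolution in patch 1 and lies below $u$ at $t=1$. It vanishes at $|z|=X$, so it stays below $u$. Evaluating at $z=0$ gives
$$u\ge\varepsilon\quad\text{for }X\le-x\le X+\nu'(t-1).$$

Now let $x_n\to-\infty$ with $x_n\ge-\nu t_n$. A subsequence of $u(t_n+\cdot,x_n+\cdot)$ converges to a solution of $w_t=w_{xx}+f_1(w)$ on $\mathbb R^2$ with $\varepsilon\le w\le M$. Compare $w$ with the solutions of $y'=f_1(y)$ starting from $\varepsilon$ and $M$ at a time tending to $-\infty$. This gives $w\equiv K_1$, which proves the second limit.

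Finally, $w_0$ extended by zero is a seed below $u(1,\cdot)$. So (13) holds, and $p(-\infty)=q(-\infty)=K_1$ by Lemma 5. In particular $\inf_{x\le\bar x}p>0$. ∎

**Proof of Theorem 1(d).** The last paragraph applies to any datum, compactly supported or not. Since $p$ is not a blocking state, Lemma 7 shows that $p$ and $q$ are connections, with
$$q(0)\ge p(0)>\theta_2=\max(\theta_1,\theta_2).$$
By Lemma 6 they equal a single connection $V$, which does not depend on the datum. By (13), every solution converges to $V$ locally uniformly. In particular, $V$ is the only positive bounded steady state.

If $K_1\le\theta_2$, the solution with datum $\theta_2$ would stay below $\theta_2$ and could not converge to $V$. So $K_1>\theta_2$.

Now let $u_0$ have compact support. If $m_2=0$, Lemma 4 gives (3). If $m_2>0$, take $\eta=(K_2-\theta_2)/2$. By (13) and $p(+\infty)=K_2$, at some time $u\ge\theta_2+\eta$ on an interval of length $L(f_2,\eta)$ in patch 2. Theorem 3, started at that time, gives (2). ∎

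This completes the proof of Theorem 1.

## 6. The other two configurations

Part (a) below is Theorem 2.6 of [6]. Parts (b)–(d) contain Theorems 2.14, 2.16 and 2.17.

**Theorem 8.**

**(a)** *Let $f_1$ and $f_2$ be KPP. There is a unique positive bounded steady state $V$. It is a connection, and $u(t,\cdot)\to V$ locally uniformly for every datum. Put $c_i^*=2\sqrt{d_if_i'(0)}$. If $u_0$ has compact support and $\varepsilon>0$, then, as $t\to\infty$, $u-V\to0$ uniformly on $[-(c_1^*-\varepsilon)t,(c_2^*-\varepsilon)t]$, and $u\to0$ uniformly outside $(-(c_1^*+\varepsilon)t,(c_2^*+\varepsilon)t)$.*

*In the remaining parts, $f_1$ and $f_2$ are bistable and $u_0$ has compact support.*

**(b)** *Parts (b) and (c) of Theorem 1 hold unchanged.*

**(c)** *If $m_1,m_2<0$, then $\|u(t,\cdot)\|_\infty\to0$.*

**(d)** *Suppose that $m_1>0$, $m_2\ge0$, and that there is no blocking state. For every $\eta>0$ there is $L$ such that, if $u_0\ge\theta_1+\eta$ on an interval of length $L$ in patch 1, then:*

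- *$\sup_{t\ge A,\,x\le-A}|u-\phi_1(-x-c_1t-\xi_1)|\to0$ as $A\to\infty$, for some $\xi_1$;*
- *$\liminf_{t\to\infty}u\ge p$ locally uniformly, for some connection $p$;*
- *(2) holds if $m_2>0$, and (3) holds if $m_2=0$;*
- *if $\min(K_1,K_2)\ge\max(\theta_1,\theta_2)$, the connection is unique and $u$ converges to it locally uniformly.*

*Proof.* (a) The second alternative of Lemma 7 always holds, so the first paragraph of the proof of Theorem 1(d) applies. The proof of the two limits in Theorem 1(a) applies in each patch. Together these give the claim.

(b) Those proofs did not use the type of $f_1$.

(c) Let $\operatorname{supp}u_0\subset[-\Lambda,\Lambda]$. Let $\bar u_0=M$ on $[-\Lambda,\Lambda]$ and $\bar u_0=\Phi_M(|x|-\Lambda)$ outside, with $\Phi_M$ built from $f_i$ in patch $i$. By (12) and its mirror image, the solution $\bar u\ge u$ with this datum stays below $\bar u_0$. So it decreases, uniformly on $\mathbb R$, to a steady state $w\ge0$ with $w(\pm\infty)=0$. At a maximum of $w$, (5) gives $\int_0^{\max w}f_i=0$ for some $i$. Since $m_i<0$, this forces $w\equiv0$.

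(d) We may assume $\eta<K_1-\theta_1$. Take $L=L(f_1,\eta)$. Theorem 3 in patch 1 gives the first claim.

For $b<K_1$ close to $K_1$, we have $\int_s^bf_1>0$ for $0\le s<b$. So the solution of $w''+f_1(w)=0$ with $w(0)=b$ and $w'(0)=0$ descends to zero at a finite distance on both sides. By continuous dependence, it exceeds $\theta_1+\eta$ on an interval of length $L$ if $b$ is close enough to $K_1$.

This arch, translated far to the left and extended by zero, is a seed. By the first claim it lies below $u(T,\cdot)$ for large $T$, so (13) holds. Theorem 3, applied to the solution starting from the seed, gives $p(-\infty)=K_1$. Then $q>\theta_1$ near $-\infty$, and $q(-\infty)=K_1$ by Lemma 5.

By Lemma 7, $p$ and $q$ are connections. The statements (2) and (3) follow exactly as in Theorem 1(d). The last claim follows from Lemma 6 and (13). ∎
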